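\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\op}[1]{\mathrm{op}(#1)}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\NG}{\mathcal{N}_G}
\newcommand{\uC}{\mathfrak{u}(\mathbb{C}_\omega)}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Emb}{\mathrm{Emb}}

\begin{document}
\title{Beyond metrizability in the Generic Point Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the generic point theorem of Ben Yaacov, Melleray, and Tsankov. If $G$ is a Polish group whose universal minimal flow $M(G)$ has a point of countable tightness, or a point of character less than $\mathfrak d$, then $M(G)$ has a comeager orbit. We also prove that for every Polish group, $M(G)$ either has $\pi$-weight continuum or is the universal highly proximal extension of a metrizable flow. Finally, we show that the second alternative can occur without a comeager orbit. This answers a question of Basso and Zucker in the negative.
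\end{abstract}

\section{Introduction}

Let $G$ be a topological group. A \emph{$G$-flow} is a nonempty compact Hausdorff space on which $G$ acts continuously, and a \emph{$G$-map} is a continuous equivariant map. A flow is \emph{minimal} when all of its orbits are dense. Up to isomorphism, exactly one minimal flow admits a $G$-map onto all the others. This is the \emph{universal minimal flow} $M(G)$. A $G$-map $Y\to X$ of minimal flows is \emph{highly proximal} if each nonempty open subset of $Y$ contains a fiber. Every minimal flow $X$ has a \emph{universal highly proximal extension} $\pi_X\colon S_G(X)\to X$, which factors through every other highly proximal extension of $X$ \cite{AG,Z2}.

The Generic Point Problem of Angel, Kechris, and Lyons \cite{AKL} asked whether $M(G)$ has a comeager orbit whenever $G$ is Polish and $M(G)$ is metrizable. Zucker \cite{Z1} proved this for \emph{non-Archimedean} groups, those with a base of open subgroups at the identity. Ben Yaacov, Melleray, and Tsankov \cite{BYMT} proved it in general. Zucker then found the following direct form.

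\begin{theorem}[\cite{Z2}]\label{Direct}
Suppose that $G$ is Polish and that every orbit of the minimal, metrizable $G$-flow $X$ is meager. Then $S_G(X)$, and hence $M(G)$, is non-metrizable.
\end{theorem}

The strongest version known to us is due to Basso and Zucker \cite{BZ}: for Polish $G$, the flow $M(G)$ has a comeager orbit iff it has a point of first countability. Our first result weakens the hypothesis further.

The \emph{character} of a point $p$ is the least size of a neighborhood base at $p$. Its \emph{tightness}, which never exceeds its character, is the least $\kappa$ such that whenever $p\in\overline T$, we have $p\in\overline{T'}$ for some $T'\subseteq T$ with $|T'|\leq\kappa$. We write $\leq^*$ for eventual domination on $\omega^\omega$, and $\mathfrak b$ and $\mathfrak d$ for the least sizes of an unbounded and of a cofinal subset of $(\omega^\omega,\leq^*)$. Thus $\aleph_1\leq\mathfrak b\leq\mathfrak d\leq\mathfrak c=2^{\aleph_0}$. The \emph{Cohen algebra} $\mathbb C_\omega$ is the unique complete atomless Boolean algebra with a countable dense subset, and $\uC$ is the least size of a base for an ultrafilter on it \cite{BP}.

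\begin{theorem}\label{Local}
Let $G$ be a Polish group. Each of the following implies that $M(G)$ has a comeager orbit.
\begin{enumerate}
\item Some point of $M(G)$ has countable tightness, or just tightness less than $\mathfrak b$.
\item Some point of $M(G)$ has character less than $\mathfrak d$.
\item $G$ is non-Archimedean, and some point of $M(G)$ has character less than $\uC$.
\end{enumerate}
\end{theorem}

A \emph{$\pi$-base} for a space is a family of nonempty open sets such that every nonempty open set contains one of them. The \emph{$\pi$-weight} is the least size of a $\pi$-base. If $G$ is Polish and $M(G)$ has a comeager orbit, then $M(G)$ has countable $\pi$-weight. Basso and Zucker \cite[Section 7]{BZ} ask whether, in the absence of a comeager orbit, $M(G)$ must have uncountable $\pi$-weight, or even $\pi$-weight $\mathfrak c$. The flow $S_G(X)$ of Theorem \ref{Direct} has countable $\pi$-weight, so they are asking whether $M(G)$ is always substantially larger than the flow built in \cite{Z2}. We show that the two forms of their question agree for every Polish group, and that the answer is negative.

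\begin{theorem}\label{Dichotomy}
Let $G$ be a Polish group. Then exactly one of the following holds.
\begin{enumerate}
\item $M(G)$ has $\pi$-weight $\mathfrak c$, and each of its points has character $\mathfrak c$.
\item $M(G)\cong S_G(X)$ for some minimal, metrizable $G$-flow $X$.
\end{enumerate}
If $G$ is locally compact and non-compact, then (1) holds.
\end{theorem}

\begin{theorem}\label{Example}
There are a non-Archimedean Polish group $G$ and a minimal, metrizable $G$-flow $X$ with all orbits meager such that $M(G)\cong S_G(X)$. The flow $M(G)$ has no comeager orbit, although it has countable $\pi$-weight and a point of character $\uC$.
\end{theorem}

In particular, the cardinal in item (3) of Theorem \ref{Local} is optimal. The last assertion of Theorem \ref{Dichotomy} was known for countable discrete groups \cite{BB,GTWZ}, and for totally disconnected groups with a compact open normal subgroup \cite{Ba}.

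We will use three known results about comeager orbits. The first is one direction of Rosendal's criterion (see \cite{BYMT}), the second is the reflection theorem of \cite{Z3}, and the third is \cite[Proposition 14.1]{AKL}.

\begin{theorem}\label{Known}
Let $G$ be a Polish group.
\begin{enumerate}
\item Let $X$ be a minimal, metrizable $G$-flow with all orbits meager. There are a neighborhood $U$ of the identity and a nonempty open $B\subseteq X$ such that every nonempty open $C\subseteq B$ contains nonempty open sets $D_0,D_1$ with $UD_0\cap D_1=\emptyset$.
\item If $M(G)$ has no comeager orbit, then some minimal, metrizable $G$-flow has all orbits meager.
\item If $M(G)$ has a comeager orbit, then so does every minimal $G$-flow.
\end{enumerate}
\end{theorem}

\section{Points of $S_G(X)$ and proof of Theorem \ref{Local}}

Throughout this section, $G$ is Polish, $X$ is a minimal, metrizable $G$-flow with all orbits meager, and $S=S_G(X)$. The symmetric open neighborhoods of $1\in G$ form the set $\NG$, and the nonempty open subsets of a space $Y$ form the set $\op Y$.

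Every member of $\op S$ contains $\pi_X^{-1}(C)$ for some $C\in\op X$, so $S$ has a countable $\pi$-base. By \cite[Section 3]{Z3}, we have
\begin{equation}\label{MHP}
\overline A\subseteq\Int(\overline{VA})\qquad\text{for all }A\in\op S\text{ and }V\in\NG.
\end{equation}
In particular, open sets $A,B\subseteq S$ with $VA\cap B=\emptyset$ have disjoint closures. The second item of the next lemma goes back to \cite{AG}.

\begin{lemma}\label{Split}\mbox{}
\begin{enumerate}
\item There is $U\in\NG$ such that each $C\in\op S$ contains $D_0,D_1\in\op S$ with $UD_0\cap D_1=\emptyset$.
\item If $Y$ is minimal, then any $G$-map $\phi\colon Y\to S$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By taking preimages, it suffices to prove this for $X$. Let $U_0$ and $B$ be given by Theorem \ref{Known}(1). Write $X=\bigcup_{i\leq k}g_iB$, and take $U\in\NG$ inside $\bigcap_i g_iU_0g_i^{-1}$. Any $C\in\op X$ meets some $g_iB$. Choose nonempty open $D_0,D_1\subseteq g_i^{-1}C\cap B$ with $U_0D_0\cap D_1=\emptyset$. Then $g_iD_0$ and $g_iD_1$ are as required.

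(2) The image of any $O\in\op Y$ has nonempty interior. Indeed, $O$ contains a closed set $K$ with nonempty interior, and finitely many translates of the closed set $\phi(K)$ cover $S$. Now let $y\in O$. Choose an open $O'\ni y$ and $V\in\NG$ with $\overline{VO'}\subseteq O$, and put $A=\Int(\phi(O'))$. Applying the first observation to small neighborhoods of $y$, we get $\phi(y)\in\overline A$. By \eqref{MHP}, $\overline{VA}$ is a neighborhood of $\phi(y)$, and $\overline{VA}\subseteq\phi(\overline{VO'})\subseteq\phi(O)$.
\end{proof}

Fix $U$ as in Lemma \ref{Split}. The next proposition controls both tightness and character. For related bounds on characters in Higson coronas, see \cite{BCZ}.

\begin{prop}\label{Family}
For each $p\in S$, there are closed sets $K_f\subseteq S\setminus\{p\}$, indexed by $f\in\omega^\omega$, with the following properties.
\begin{enumerate}
\item If $f\leq^*f'$, then $K_f\subseteq K_{f'}$.
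\item For each neighborhood $N$ of $p$, there is $f_N\in\omega^\omega$ such that $K_f$ meets $N$ whenever $f\not\leq^*f_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $V\in\NG$ with $V^3\subseteq U$. Call two points \emph{far} if they have open neighborhoods $A,A'$ with $VA\cap A'=\emptyset$. The set of points far from a given $y$ is open, and we claim that it is dense. Given $C\in\op S$, take $D_0,D_1\subseteq C$ as in Lemma \ref{Split}. Then $V(VD_0)\cap VD_1=\emptyset$, so $\overline{VD_0}$ and $\overline{VD_1}$ are disjoint. If $y\notin\overline{VD_j}$, then every point of $D_j$ is far from $y$.

Using a countable $\pi$-base, we can therefore choose points $y_i$, $i<\omega$, which are pairwise far and far from $p$, such that $\{y_i:i\text{ even}\}$ and $\{y_i:i\text{ odd}\}$ are both dense. Choose open sets $A_i\ni y_i$ and open neighborhoods $N_0\supseteq N_1\supseteq\cdots$ of $p$ with $VA_i\cap N_i=\emptyset$. For $f\in\omega^\omega$ and $\epsilon<2$, put
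\begin{align*}
I_f&=\{i<\omega:\text{for some }n,\ y_i\in N_n\text{ and }i\leq f(n)\},\\
K_f^\epsilon&=\bigcap_{k<\omega}\overline{\{y_i:i\in I_f,\ i\geq k,\ i\equiv\epsilon\bmod 2\}}.
\end{align*}
If $f\leq^*f'$, then $I_f\setminus I_{f'}$ is finite, so $K^\epsilon_f\subseteq K^\epsilon_{f'}$.

We next show that $K_f^0\cap K_f^1=\emptyset$. Fix $i\in I_f$. All but finitely many $j\in I_f$ satisfy $y_j\in N_i$, and hence $y_j\notin\overline{VA_i}$. Since the points $y_j$ are pairwise far, we can shrink $A_i$ to an open $B_i\ni y_i$ with $y_j\notin\overline{VB_i}$ for all $j\in I_f\setminus\{i\}$. Set
\[
B_i'=B_i\setminus\bigcup\{\overline{VB_j}:j\in I_f,\ j<i\}.
\]
Then $B_i'$ is an open neighborhood of $y_i$, and $VB_i'\cap B_j'=\emptyset$ for distinct $i,j\in I_f$. By \eqref{MHP}, the union of the $B_i'$ with $i$ even and the union of those with $i$ odd have disjoint closures. Hence $K_f^0\cap K_f^1=\emptyset$.

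Since $\leq^*$ is directed, it follows that there is $\epsilon<2$ with $p\notin K_f^\epsilon$ for all $f$. Put $K_f=K_f^\epsilon$. To prove (2), we may assume that $N$ is closed. Let $f_N(n)$ be an index $i\equiv\epsilon\bmod 2$ with $y_i\in N\cap N_n$. As $y_i\notin N_i$, we have $f_N(n)>n$. If $f\not\leq^*f_N$, then $I_f$ contains infinitely many values of $f_N$, and compactness gives $K_f\cap N\neq\emptyset$.
\end{proof}

We obtain the following strengthening of Theorem \ref{Direct}.

\begin{theorem}\label{Points}
Let $Y$ be a minimal flow with a $G$-map $\phi\colon Y\to S_G(X)$. Then every point of $Y$ has tightness at least $\mathfrak b$ and character at least $\mathfrak d$. If $G$ is non-Archimedean, every point of $Y$ has character at least $\uC$.
\end{theorem}

\begin{proof}
Let $y\in Y$, and apply Proposition \ref{Family} to $p=\phi(y)$. The set $T=\bigcup_fK_f$ has $p$ in its closure. As $\phi$ is open, $y\in\overline{\phi^{-1}(T)}$. Any subset of $\phi^{-1}(T)$ of size less than $\mathfrak b$ lies in a single $\phi^{-1}(K_f)$, which is closed and omits $y$. This proves the bound on tightness.

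The open map $\phi$ sends a neighborhood base at $y$ to a neighborhood base $\mathcal B$ at $p$, so it remains to bound $|\mathcal B|$. If $|\mathcal B|<\mathfrak d$, there is $f$ with $f\not\leq^*f_N$ for all $N\in\mathcal B$. Then the closed set $K_f$ meets every neighborhood of $p$, a contradiction.

Suppose that $G$ is non-Archimedean, and let $V\subseteq U$ be an open subgroup. Let $\mathbb B$ be the algebra of $V$-invariant clopen subsets of $S$. For open $A$, applying \eqref{MHP} to $VA$ shows that $\overline{VA}$ is clopen. It is therefore the least member of $\mathbb B$ containing $A$. It follows that $\mathbb B$ is complete and has a countable dense subset. By Lemma \ref{Split}(1) it is atomless, so $\mathbb B\cong\mathbb C_\omega$. The sets $\overline{V\,\Int(N)}$, for $N\in\mathcal B$, form a base for the ultrafilter $\{A\in\mathbb B:p\in A\}$. Hence $|\mathcal B|\geq\uC$.
\end{proof}

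\begin{proof}[Proof of Theorem \ref{Local}]
If $M(G)$ has no comeager orbit, take $X$ from Theorem \ref{Known}(2), and apply Theorem \ref{Points} with $Y=M(G)$.
\end{proof}

We record an upper bound for later use.

\begin{prop}\label{Upper}
Some point of $S_G(X)$ has character at most $\uC$.
\end{prop}

\begin{proof}
The space $S$ has a countable $\pi$-base and no isolated points, so its regular open algebra is $\mathbb C_\omega$. Take an ultrafilter on this algebra with a base $\mathcal C$ of size $\uC$, and let $p\in S$ be its limit. For $C\in\mathcal C$ we have $p\in\overline C$, so each $\overline{VC}$ is a neighborhood of $p$ by \eqref{MHP}. Given an open $O\ni p$, there are a regular open $O'\ni p$ and $V\in\NG$ with $\overline{VO'}\subseteq O$, and $O'$ contains some $C\in\mathcal C$. So the sets $\overline{VC}$, with $V$ ranging over a countable base at $1$, form a neighborhood base at $p$.
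\end{proof}

\section{The $\pi$-weight of $M(G)$ and proof of Theorem \ref{Dichotomy}}

In this section, $G$ is a Polish group with a compatible right-invariant metric $d$, and $\Gamma=\{\gamma_n:n<\omega\}$ is a dense subset of $G$. In a minimal flow, finitely many $\Gamma$-translates of any nonempty open set cover the space.

We recall some standard facts (see \cite{dV}). The greatest ambit $S(G)$ is the compactification of $G$ given by the bounded $d$-uniformly continuous functions. For a point $y$ of any flow, the map $g\mapsto gy$ extends to a $G$-map $q\mapsto qy$ on $S(G)$. This makes $S(G)$ a semigroup which acts on every flow. The action preserves closed $G$-invariant sets and is coordinatewise on products. Fix a minimal subflow $M\subseteq S(G)$. Then $M\cong M(G)$, and there is $u\in M$ with $mu=m$ for all $m\in M$. If $uy=y$, then $\overline{Gy}=My$, and this flow is minimal.

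Let $Z$ be the space of $1$-Lipschitz functions $G\to[0,1]$, with the topology of pointwise convergence and the action $(gz)(h)=z(hg)$. This is a metrizable $G$-flow. The continuous extension of $z\in Z$ to $S(G)$ is $\hat z(q)=(qz)(1)$. Put
\[
Z_u=uZ=\{z\in Z:uz=z\},\qquad F_z^\delta=\{m\in M:\hat z(m)\geq\delta\}.
\]

\begin{lemma}\label{Base}
If $m\in O\in\op M$, there are $z\in Z_u$ and a rational $\delta>0$ with $m\in\Int(F_z^\delta)$ and $F_z^\delta\subseteq O$. In particular, $M$ has a base of size at most $\mathfrak c$.
\end{lemma}

\begin{proof}
Take a continuous $\phi\colon S(G)\to[0,1]$ with $\phi(m)=1$ which vanishes on $M\setminus O$. Set $z(g)=\inf_{h\in G}(\phi(h)+d(g,h))$. Then $z\in Z$ and $\hat z\leq\phi$. By uniform continuity, there is a rational $\delta>0$ with $z(g)\geq2\delta$ whenever $\phi(g)>1/2$. Hence $\hat z(m)\geq2\delta$. Finally, replacing $z$ by $uz$ does not change $\hat z|_M$.
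\end{proof}

\begin{defin}
A set $D\subseteq Z_u^n$ is \emph{basic} if there are $a\in Z_u^\omega$ and a closed $G$-invariant $R\subseteq Z^\omega\times Z^n$ with $D=\{z\in Z_u^n:(a,z)\in R\}$.
\end{defin}

This definition is in the spirit of the Ellis--Furstenberg $\tau$-topology and of Hrushovski's pattern spaces \cite{Hr}. The reason for allowing only countably many parameters is item (2) below.

\begin{lemma}\label{Basic}\mbox{}
\begin{enumerate}
\item Singletons are basic. Finite intersections, finite products, and coordinate projections of basic sets are basic.
\item The complement in $Z_u^n$ of a basic set is a countable union of basic sets.
\item Any family of basic subsets of $Z_u$ with the finite intersection property has nonempty intersection.
\item For $\delta>0$ and $g_1,\dots,g_n\in G$, the sets $\{z\in Z_u^n:\bigcup_ig_iF^\delta_{z_i}=M\}$ and $\{z\in Z_u:\bigcup_ig_iF^\delta_z=M\}$ are basic.
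\end{enumerate}
\end{lemma}

\begin{proof}
(1) A singleton is defined by equality with a parameter. For intersections and products, merge the parameters. The projection of a closed invariant $R$ is closed and invariant. It defines the projection of the basic set, because $(a,z,w)\in R$ implies $(a,z,uw)\in R$ whenever $u$ fixes $a$ and $z$.

(2) Let $a$ and $R$ define $D$. We may assume that $R\neq\emptyset$. Fix a compatible metric $\rho$ on $Z^\omega\times Z^n$, and for $k\geq1$ let
\[
R_k=\{w:\rho(gw,R)\geq1/k\text{ for all }g\in G\}.
\]
These sets are closed, invariant, and disjoint from $R$. If $z\in Z_u^n\setminus D$, the orbit closure of $(a,z)$ is minimal and is not contained in $R$. It is therefore disjoint from $R$, and $(a,z)\in R_k$ for some $k$.

(3) Let the sets be defined by $a_j$ and $R_j$. By compactness of $Z$, some $z\in Z$ satisfies $(a_j,z)\in R_j$ for all $j$. Then also $(a_j,uz)\in R_j$ for all $j$.

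(4) Let $K=\{w\in Z^n:\max_iw_i(g_i^{-1})\geq\delta\}$. For $z\in Z_u^n$, the sets $g_iF^\delta_{z_i}$ cover $M$ iff $Mz\subseteq K$. Since $Mz=\overline{Gz}$, this says that $z$ lies in the closed invariant set $\bigcap_{g\in G}gK$. For the second set, restrict to the diagonal.
\end{proof}

Fix $\delta>0$ for the moment, and write $F_z$ for $F_z^\delta$. Call $D\subseteq Z_u$ \emph{small} if there is a countable $\mathcal W\subseteq\op M$ such that $F_z$ contains a member of $\mathcal W$ for every $z\in D$. Otherwise call $D$ \emph{large}. Subsets and countable unions of small sets are small. So by Lemma \ref{Basic},
\begin{equation}\label{Difference}
\text{if $D,E$ are basic and $D\setminus E$ is large, then $D\setminus E$ contains a large basic set.}
\end{equation}

\begin{prop}\label{Shrink}
Let $D_1,\dots,D_n\subseteq Z_u$ be large basic sets, and let $g_1,\dots,g_n\in G$. There are large basic sets $D_i'\subseteq D_i$ such that $\bigcup_ig_iF_{z_i}\neq M$ for all $z\in D_1'\times\dots\times D_n'$.
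\end{prop}

\begin{proof}
Suppose not, and consider the basic set $T=\{z\in Z_u^n:\bigcup_ig_iF_{z_i}=M\}$. We choose $z_1,\dots,z_n\in Z_u$ in turn so that the following hold for each $k\leq n$.
\begin{itemize}
\item[(a$_k$)] The open set $W_k=M\setminus\bigcup_{1\leq i\leq k}g_iF_{z_i}$ is nonempty.
\item[(b$_k$)] $T$ meets $\{(z_1,\dots,z_k)\}\times\prod_{i>k}D_i'$ for all large basic sets $D_i'\subseteq D_i$.
\end{itemize}
Both hold for $k=0$, while (a$_n$) and (b$_n$) contradict each other.

Assume (a$_{k-1}$) and (b$_{k-1}$). The set $P=\{z\in Z_u:W_{k-1}\subseteq g_kF_z\}$ is small, and it is basic by items (1) and (4) of Lemma \ref{Basic}. By \eqref{Difference}, there is a large basic $D\subseteq D_k\setminus P$.

For each tuple $\vec D=(D_i')_{i>k}$ of large basic sets $D'_i\subseteq D_i$, let
\[
E(\vec D)=\Big\{z\in Z_u:T\text{ meets }\{(z_1,\dots,z_{k-1},z)\}\times\prod_{i>k}D_i'\Big\}.
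\]
This set is basic by Lemma \ref{Basic}(1). By (b$_{k-1}$) it meets every large basic subset of $D_k$, so $D_k\setminus E(\vec D)$ is small by \eqref{Difference}. Therefore the family consisting of $D$ and all the sets $E(\vec D)$ has the finite intersection property. By Lemma \ref{Basic}(3), we can choose $z_k$ in its intersection. Membership in $D$ gives (a$_k$), and membership in every $E(\vec D)$ gives (b$_k$).
\end{proof}

\begin{prop}\label{Perfect}
If $M$ has uncountable $\pi$-weight, then it has $\pi$-weight $\mathfrak c$.
\end{prop}

\begin{proof}
Consider the countably many basic sets $\{z\in Z_u:LF_z^\delta=M\}$, where $\delta>0$ is rational and $L\subseteq\Gamma$ is finite. If each were small with respect to its $\delta$, then Lemma \ref{Base} would give a countable $\pi$-base. So fix $\delta$ and $L$ for which this set is large, and call it $D_\emptyset$.

We build large basic sets $D_s$ for $s\in2^{<\omega}$, decreasing along branches, such that for every $l\geq1$,
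\[
\bigcup_{i=1}^ng_iF_{z_i}\neq M\quad\text{whenever $s_1,\dots,s_n\in2^l$ are distinct, $z_i\in D_{s_i}$, and $g_i\in\{\gamma_0,\dots,\gamma_l\}$.}
\]
To construct level $l$, first give each node the set of its predecessor. Then shrink these sets by applying Proposition \ref{Shrink} once for each of the finitely many choices of $(s_i,g_i)_{i\leq n}$.

For $b\in2^\omega$, Lemma \ref{Basic}(3) gives $z_b\in\bigcap_lD_{b|l}$. Since $z_b\in D_\emptyset$, the closed set $F_{z_b}$ has nonempty interior. Let $W\in\op M$, and write $M=g_1W\cup\dots\cup g_nW$ with $g_i\in\Gamma$. By construction, $W$ cannot lie in $F_{z_b}$ for $n$ distinct values of $b$. Thus each member of a $\pi$-base lies in $F_{z_b}$ for only finitely many $b$, while each $F_{z_b}$ contains a member. So the $\pi$-weight is at least $\mathfrak c$, and it is at most $\mathfrak c$ by Lemma \ref{Base}.
\end{proof}

For locally compact groups, we rule out a countable $\pi$-base by a diagonalization like the one behind the graph $\mathcal G_0$ of \cite{KST}.

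\begin{prop}\label{LC}
If $G$ is locally compact and non-compact, then $M$ has uncountable $\pi$-weight.
\end{prop}

\begin{proof}
By Struble's theorem \cite{St}, we may assume that closed $d$-balls are compact. By Veech's theorem \cite{V}, $G$ acts freely on $M$. Write $\|g\|=d(1,g)$, and write $|\cdot|$ for the distance to $0$ in $\mathbb R/\mathbb Z$. Suppose that $\{B_n:n<\omega\}$ is a $\pi$-base. We construct continuous maps $\theta_n\colon M\to\mathbb R/\mathbb Z$, elements $g_n\in G$, and sets $W_n\in\op M$ with $W_n\cup g_nW_n\subseteq B_n$, such that
\begin{enumerate}
\item[(i)] $|\theta_n(gm)-\theta_n(m)|\leq(1-2^{-n})\|g\|$ for all $g\in G$ and $m\in M$;
\item[(ii)] $|\theta_n(g_jm)-\theta_n(m)|>1/4$ for all $j<n$ and $m\in\overline{W_j}$.
\end{enumerate}
Start with $\theta_0=0$. Given $\theta_n$, pick $x\in B_n$ and a large $R>0$. Finitely many left translates of $\{g:gx\in B_n\}$ cover $G$, so there is $g_n$ with $g_nx\in B_n$ and $\|g_n\|>R$. By freeness, the compact set $\{hg_nx:\|h\|\leq R\}$ omits $x$. Choose a continuous $\phi\colon M\to[0,1]$ vanishing on this set with $\phi(x)=1$, and put
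\[
\psi(m)=\max_{\|h\|\leq R}\,(1-\|h\|/R)\,\phi(hm).
\]
Then $\psi$ is continuous, $\psi(x)=1$, and $\psi(g_nx)=0$. Moreover, $\psi(gm)$ and $\psi(m)$ differ by at most $\|g\|/R$. Let $\theta_{n+1}=\theta_n+t\psi$, where $t\in[0,1]$ is chosen so that $\theta_{n+1}(g_nx)-\theta_{n+1}(x)=1/2$. If $R$ is large enough, then $\theta_{n+1}$ satisfies (i), and by compactness it satisfies (ii) for $j<n$. A small enough neighborhood $W_n$ of $x$ gives (ii) for $j=n$.

Let $\theta\colon G\to\mathbb R/\mathbb Z$ be a pointwise cluster point of the functions $h\mapsto\theta_n(hu)$. By (i), $\theta$ is $1$-Lipschitz, so it extends continuously to $S(G)$. Let $m\in W_j$, and take a net $h_\alpha\to m$ from $G$. Then $h_\alpha u\to mu=m$, so by (ii) we eventually have $|\theta(g_jh_\alpha)-\theta(h_\alpha)|\geq1/4$. Hence $|\theta(g_jm)-\theta(m)|\geq1/4$. So every $\theta(B_j)$ has diameter at least $1/4$, which contradicts the continuity of $\theta$ on $M$.
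\end{proof}

\begin{proof}[Proof of Theorem \ref{Dichotomy}]
In case (2) the $\pi$-weight is countable, so the cases are exclusive. The $\Gamma$-translates of a base of open neighborhoods at any point of $M$ form a $\pi$-base. So if the $\pi$-weight is uncountable, then (1) holds by Proposition \ref{Perfect} and Lemma \ref{Base}. By Proposition \ref{LC}, this covers the locally compact, non-compact groups.

A countable $\pi$-base $\{W_n:n<\omega\}$ leads to (2), as was observed in \cite{BZ}. Indeed, choose $z_n$ and $\delta_n$ with $\emptyset\neq F^{\delta_n}_{z_n}\subseteq W_n$, and let $X\subseteq Z^\omega$ be the image of the $G$-map $m\mapsto(mz_n)_n$. Each $F^{\delta_n}_{z_n}$ is a union of fibers, so $M\to X$ is highly proximal. Therefore $S_G(X)$ maps onto $M$, and it is a universal minimal flow.
\end{proof}

\section{Ladder systems and proof of Theorem \ref{Example}}

As in \cite{KPT}, we compute $M(G)$ by proving a Ramsey statement about a Fra\"iss\'e class. Here colors will be controlled only on an open set of expansions. Our use of the Halpern--L\"auchli theorem for this purpose is inspired by Halpern and L\'evy's proof \cite{HLe} of the prime ideal theorem in Cohen's model. See \cite{R} for a recent account of the connection between that proof and Ramsey properties of groups.

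\begin{defin}
A \emph{ladder system} is a structure with two sorts, \emph{points} and \emph{ladders}. The points carry a fixed-point-free involution $v\mapsto-v$ and a linear order on the \emph{pairs} $|v|=\{v,-v\}$, coded as a binary relation on points. For each $n<\omega$, there is a function $a\mapsto a(n)$ from ladders to points. We require the following.
\begin{enumerate}
\item[(L1)] $|a(0)|<|a(1)|<\cdots$ for every ladder $a$.
\item[(L2)] Given two distinct ladders, some term of one lies above all terms of the other.
\end{enumerate}
Let $\mathcal K$ be the class of finitely generated ladder systems, including the empty one.
\end{defin}

A member $\bA$ of $\mathcal K$ has finitely many ladders, and finitely many points not of the form $\pm a(i)$. We say that $\bA$ is \emph{settled at $n$} if for each ladder $a$, the set $\{|a(i)|:i\geq n\}$ is convex and contains no $|b(j)|$ with $b\neq a$.

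Each $\bA\in\mathcal K$ is settled at all large $n$. To see this, fix a ladder $a$. By (L2), any other ladder either lies below some term of $a$, or has all but finitely many terms above the whole of $a$. Each of the finitely many pairs left over lies either above the whole of $a$ or below one of its terms.

If $\bA$ is settled at $n$, let $\bA[n]$ be the finite substructure obtained by deleting all ladders and all points $\pm a(i)$ with $i>n$. The pairs $|a(n)|$ are distinct members of $\bA[n]$. We recover $\bA$ from $\bA[n]$ and the tuples $(a(0),\dots,a(n))$ by inserting an increasing $\omega$-sequence of new pairs immediately above each $|a(n)|$.

\begin{lemma}
$\mathcal K$ is a Fra\"iss\'e class of finitely generated structures.
\end{lemma}

\begin{proof}
The class is closed under finitely generated substructures. By the description just given, it has countably many isomorphism types. Joint embedding is amalgamation over the empty structure, so it remains to amalgamate $\bB,\bC\in\mathcal K$ over $\bA=\bB\cap\bC\in\mathcal K$.

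Take the union of $\bB$ and $\bC$. Order its pairs so that, within each cut of $\bA$, the new pairs of $\bB$ precede those of $\bC$. We need only check (L2) for ladders $b\in\bB\setminus\bA$ and $c\in\bC\setminus\bA$. Some tail of $b$ is convex in $\bB$ and disjoint from $\bA$, so it lies in a single cut of $\bA$. The same holds for $c$. Hence one of these two tails lies entirely below the other.
\end{proof}

Let $\bK$ be the Fra\"iss\'e limit of $\mathcal K$ (see \cite[Section 7.1]{Ho}). Thus $\bK$ is a countable ladder system, every countable ladder system embeds in $\bK$, and isomorphisms between finitely generated substructures of $\bK$ extend to automorphisms. Let $G=\mathrm{Aut}(\bK)$, with the topology of pointwise convergence on both sorts. This is a non-Archimedean Polish group, and the pointwise stabilizers of finitely generated substructures form a base at $1$.

Put $\Sigma=\{-1,1\}$. A \emph{signing} of a ladder system is a map $x$ from its points to $\Sigma$ with $x(-v)=-x(v)$. Let $X$ be the space of signings of $\bK$, with the product topology and the action $gx=x\circ g^{-1}$. This is a metrizable $G$-flow.

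\begin{prop}\label{Meager}
The flow $X$ is minimal, and all of its orbits are meager.
\end{prop}

\begin{proof}
Let $x,x'\in X$, and let $F$ be a finite union of pairs, viewed as a substructure without ladders. The map $v\mapsto x(v)x'(v)v$ is an automorphism of $F$. If $g\in G$ extends it, then $g^{-1}x$ agrees with $x'$ on $F$. So $X$ is minimal.

Fix a ladder $a$. We have $(g^{-1}x)(a(n))=x((ga)(n))$ for all $g$ and $n$. So $Gx$ is covered by the sets
\[
\{x'\in X:x'(a(n))=x(b(n))\text{ for all }n\},
\]
where $b$ ranges over the countably many ladders of $\bK$. Each of these sets is closed and nowhere dense.
\end{proof}

For the next lemma and proposition, fix $x\in X$, a structure $\bA\in\mathcal K$ with ladders $a_1,\dots,a_k$, where $k\geq1$, and a finite coloring $c\colon\Emb(\bA,\bK)\to r$ of its embeddings into $\bK$. We first arrange for the color of an embedding to depend only on finitely many signs.

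\begin{lemma}\label{Ramsey}
Suppose that $\bA$ is settled at $m$. There is a map $c_m$ from the signings of $\bA[m]$ to $r$ with the following property. If $\bB\in\mathcal K$ is settled at $m$ and $\xi$ is a signing of $\bB[m]$, then there is $h\in\Emb(\bB,\bK)$ such that $x\circ h$ extends $\xi$ and
\[
c(h\circ e)=c_m(\xi\circ e|_{\bA[m]})
\]
for every $e\in\Emb(\bA,\bB)$ with $e(\bA[m])\subseteq\bB[m]$.
\end{lemma}

\begin{proof}
Let $\bP$ be the system without ladders whose pairs have order type $\omega$. For each tuple $\bar v=(v_0,\dots,v_m)$ of its points with $|v_0|<\dots<|v_m|$, add a ladder $d_{\bar v}$ beginning with $\bar v$. The remaining terms of $d_{\bar v}$ form a block of new pairs, placed between $|v_m|$ and its successor in $\bP$. Each gap of $\bP$ receives finitely many blocks, which we put one after another. The result is a countable ladder system $\bD$, and we may assume that $\bD\subseteq\bK$.

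If $\bB$ is settled at $m$, each embedding $f\colon\bB[m]\to\bP$ extends to an embedding $\hat f\colon\bB\to\bD$ with
\[
\hat f(b)=d_{(f(b(0)),\dots,f(b(m)))}.
\]
Indeed, the pairs $|b(m)|$ are distinct, and the later terms of $b$ come immediately after $|b(m)|$, both in $\bB$ and in the image. If $e\in\Emb(\bA,\bB)$ satisfies $e(\bA[m])\subseteq\bB[m]$, then $\hat f\circ e$ is the extension of $f\circ e|_{\bA[m]}$ given by the same rule.

Let $N$ be the number of pairs in $\bA[m]$. Given a set $s$ of $N$ pairs of $\bP$ and a signing $\tau$ of $\bA[m]$, there is exactly one embedding $f_{s,\tau}\colon\bA[m]\to\bP$ with image $\bigcup s$ and $x\circ f_{s,\tau}=\tau$. Color $s$ by the function $\tau\mapsto c(\hat f_{s,\tau})$. By Ramsey's theorem, there is an infinite set $H$ of pairs of $\bP$ all of whose $N$-element subsets receive the same function. Call this function $c_m$. Given $\bB$ and $\xi$, choose an embedding $f\colon\bB[m]\to\bP$ with image in $\bigcup H$ and $x\circ f=\xi$. Then $h=\hat f$ is as required.
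\end{proof}

To remove the dependence on $m$, we use the dense set form of the Halpern--L\"auchli theorem \cite{HL}. See \cite[Chapter 3]{T}, and also \cite[Section 3]{LZ}.

\begin{theorem}[Halpern--L\"auchli]\label{HL}
For any coloring of $\bigcup_{q<\omega}(\Sigma^q)^k$ with $r$ colors, there are $i<r$, $l<\omega$, and $t_1,\dots,t_k\in\Sigma^l$ with the following property. For every $q\geq l$, there are $q'\geq q$ and $D_1,\dots,D_k\subseteq\Sigma^{q'}$ such that every word in $\Sigma^q$ extending $t_j$ has an extension in $D_j$, and every member of $D_1\times\dots\times D_k$ has color $i$.
\end{theorem}

\begin{prop}\label{LocalRamsey}
There are $i<r$ and a signing $\sigma$ of some $\bA[n]$ with the following property. For every finite $E\subseteq\Emb(\bA,\bK)$, there is $g\in G$ such that $c(g\circ e)=i$ whenever $e\in E$ and $x\circ g\circ e$ extends $\sigma$.
\end{prop}

\begin{proof}
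A signing $\xi$ of a structure $\bB[m]$ assigns to each ladder $b$ of $\bB$ the \emph{word} $(\xi(b(0)),\dots,\xi(b(m)))$. The ladders of $\bA$ have disjoint tails. So we can choose $n_0$ at which $\bA$ is settled and a signing $\sigma_0$ of $\bA[n_0]$ which gives $a_1,\dots,a_k$ pairwise distinct words $s_1,\dots,s_k$.

For $\bar w\in(\Sigma^q)^k$, let $\sigma_{\bar w}$ be the unique signing of $\bA[n_0+q]$ which extends $\sigma_0$ and gives each $a_j$ the word $s_jw_j$. Color $\bar w$ by $c_{n_0+q}(\sigma_{\bar w})$. Let $i$, $l$, and $\bar t$ be given by Theorem \ref{HL}, and put $\sigma=\sigma_{\bar t}$.

Given $E$, let $\bB\subseteq\bK$ be generated by the images of its members. Choose $q\geq l$ so large that $\bB$ is settled at $n_0+q$ and $e(\bA[n_0])\subseteq\bB[n_0+q]$ for all $e\in E$. Take $q'$ and $D_1,\dots,D_k$ from Theorem \ref{HL}, and put $m=n_0+q'$. Then $e(\bA[m])\subseteq\bB[m]$ for all $e\in E$.

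Start with any signing of $\bB[n_0+q]$. Extend it to a signing $\xi$ of $\bB[m]$ so that each ladder whose word begins with $s_jt_j$ receives a word $s_jw$ with $w\in D_j$. This is possible for two reasons. The $s_j$ are distinct, so at most one $j$ applies to each ladder. Also, $\bB$ is settled at $n_0+q$, so the new signs can be chosen independently.

Let $h$ be given by Lemma \ref{Ramsey} for $\bB$ and $\xi$, and extend $h$ to $g\in G$. Suppose that $e\in E$ and that $x\circ g\circ e$ extends $\sigma$. Then $\xi\circ e|_{\bA[m]}$ extends $\sigma$, so the word of $e(a_j)$ begins with $s_jt_j$ for each $j$. Hence $\xi\circ e|_{\bA[m]}=\sigma_{\bar w}$ for some $\bar w\in D_1\times\dots\times D_k$. It follows that $c(g\circ e)=c_m(\sigma_{\bar w})=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Example}]
Let $\phi\colon M(G)\to X$ be a $G$-map. We show that $\phi$ is highly proximal. Given $O\in\op{M(G)}$, choose a closed $Q\subseteq O$ with nonempty interior, and write $M(G)=\bigcup_{i<r}g_iQ$. By compactness, there is a neighborhood $V$ of $1$ such that
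\[
F_i:=\overline{Vg_iQ}\subseteq g_iO\qquad\text{for all }i<r.
\]
We may take $V$ to be the pointwise stabilizer of a finitely generated $\bA\subseteq\bK$ with at least one ladder. Then the sets $F_i$ are $V$-invariant and cover $M(G)$.

Fix $y\in M(G)$, and let $x=\phi(y)$. For $g\in G$, let $c(g|_{\bA})$ be the least $i$ with $g^{-1}y\in F_i$. By $V$-invariance and homogeneity, this defines a coloring of $\Emb(\bA,\bK)$. Take $i$ and $\sigma$ from Proposition \ref{LocalRamsey}. Let $W\subseteq X$ be the nonempty clopen set of signings extending $\sigma$, and consider the closed set
\[
F=F_i\cup\phi^{-1}(X\setminus W).
\]

Given $h_1,\dots,h_n\in G$, apply Proposition \ref{LocalRamsey} to $E=\{h_j|_{\bA}:1\leq j\leq n\}$ to obtain $g\in G$. We have $\phi((gh_j)^{-1}y)=x\circ g\circ h_j$. If this signing lies in $W$, then $c(gh_j|_{\bA})=i$, so $(gh_j)^{-1}y\in F_i$. In either case, $(gh_j)^{-1}y\in F$. Thus $g^{-1}y\in\bigcap_jh_jF$.

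By compactness, the closed invariant set $\bigcap_{h\in G}hF$ is nonempty, and minimality gives $F=M(G)$. Hence $\phi^{-1}(W)\subseteq F_i\subseteq g_iO$, and $O$ contains the fiber over each point of $g_i^{-1}W$. So $\phi$ is highly proximal. It follows that $S_G(X)$ maps onto $M(G)$, and therefore $M(G)\cong S_G(X)$.

In particular, $M(G)$ has countable $\pi$-weight. By Proposition \ref{Meager} and Theorem \ref{Known}(3), it has no comeager orbit. By Theorem \ref{Points} and Proposition \ref{Upper}, the least character of one of its points is exactly $\uC$.
\end{proof}

Consider the assertion that for every Polish group $G$, a point of $M(G)$ of character less than $\mathfrak c$ guarantees a comeager orbit. By Theorem \ref{Local} it holds if $\mathfrak d=\mathfrak c$, and by Theorem \ref{Example} it fails if $\uC<\mathfrak c$. Both hypotheses are consistent (for the second, see \cite{BP,BHP}), so the assertion is independent of ZFC.

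We leave two questions open. For arbitrary Polish groups, our results place the optimal bound on character between $\mathfrak d$ and $\uC$, but do not determine it. We also do not know whether a group as in Theorem \ref{Example} can be the automorphism group of an $\omega$-categorical structure.

\end{document}
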